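\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}

\begin{document}

\title{\textbf{Exact Flavour Sum Rules and the Electron EDM in an
$\bm{SU(5)\times S_4\times U(1)}$ SUSY GUT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive exact relations for the $SU(5)\times S_4\times U(1)$ Supersymmetric Grand Unified Theory (SUSY GUT) of flavour. Scans over its order one coefficients have found Standard Model-like $B$ physics, and have identified $\mu\to e\gamma$ and the electron Electric Dipole Moment (EDM) as the decisive tests. We show that the Yukawa sector obeys a selection rule which implies
$\sum_{i=d,s}(m_b/m_i)^2|V_{ti}/V_{tb}|^2\approx2$, independently of the coefficients and of the $S_4$ contractions. Tree-level data give $86\pm7$. Subleading operators, running and threshold corrections are an order of magnitude too small to help, so the published model is excluded for any superpartner masses. For aligned phases, the same rule removes the flavour violating $\overline{\bf5}$-plet mass from the electron EDM to all orders in the mass insertions. We then add one operator which restores the CKM matrix, and compute the resulting EDM in closed form. It needs no trilinear terms and, for unit coefficients and $\tan\beta=10$, probes sleptons of about 7~TeV.
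\end{abstract}

\tableofcontents

\section{Introduction}

A family symmetry which explains fermion masses and mixing also shapes the soft terms of a supersymmetric (SUSY) theory. It can therefore explain why flavour data lie so close to Minimal Flavour Violation (MFV)~\cite{MFV}, and the remaining departures from MFV become tests of the symmetry. Such tests are usually blunt. Every operator has an unknown order one coefficient, and all loop effects fade as the superpartners become heavy.

A well studied example is the $SU(5)\times S_4\times U(1)$ model of Hagedorn, King and Luhn~\cite{HKL1,HKL2}. Dimou, King and Luhn computed its soft terms~\cite{DKL1} and scanned its low energy predictions~\cite{DKL2}. They found per cent level effects in $B$ physics and large effects in $\mu\to e\gamma$ and the electron Electric Dipole Moment (EDM). The model was viable for sleptons above roughly 1~TeV. The large EDM came from the trilinear terms, and was much reduced when their phases were aligned with the Yukawa phases. The most complete later study known to us is the Markov chain fit of Bernigaud et al.~\cite{MCMC}, which places $\mu\to e\gamma$ close to its limit.

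Here we replace the scans by relations which hold for all values of the leading coefficients. They follow from one observation: the first two rows of the down-type Yukawa matrix each sum to zero. We obtain three results.
\begin{enumerate}
\item A sum rule, Eq.~\eqref{sumrule}, ties $V_{td}$ and $V_{ts}$ to quark mass ratios. It fails by a factor of about 40. Unlike the loop observables, this test does not weaken with the SUSY scale.
\item The leptonic dipole matrix can be given to all orders in the mass insertions, Eqs.~\eqref{protect} and~\eqref{master}. This explains the cancellations in the EDM which were seen term by term in~\cite{DKL2}.
\item The operator which repairs the CKM matrix removes these cancellations. The resulting EDM, Eq.~\eqref{defull}, is present even for vanishing trilinear terms, and its flavour factor is fixed by measured quantities, two phases and a Clebsch--Gordan coefficient.
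\end{enumerate}

Several ingredients are not ours. The Leading Order (LO) mixing angles, from which $|V_{ub}|\approx|V_{us}V_{cb}|$ can be read off, appear in~\cite{HKL1,DKL2}. It is remarked in~\cite{HKL2} that the leading phase alone does not give the observed amount of CP violation. What we add is the rule behind these features and the demonstration that corrections cannot remove them. Testing textures through relations between masses and mixing is an old strategy~\cite{textures}, and mass matrices with the null vector $(1,1,1)$ were considered by Friedberg and Lee~\cite{FL}. EDMs from simultaneous left- and right-handed slepton mixing, and their correlation with $\mu\to e\gamma$, are known from~\cite{BHS,MS,HNPS}.

Section~\ref{model} describes the model and the selection rule. The sum rules and their corrections are derived in Section~\ref{rules}, and confronted with data in Section~\ref{pheno}. We conclude in Section~\ref{concl}.

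\section{Yukawa matrices and SUSY breaking parameters}\label{model}

\subsection{Yukawa sector}

The three $\overline{\bf 5}$-plets form an $S_4$ triplet $F$, and the $\bf10$-plets form a doublet $T$ and a singlet $T_3$. The up-type Yukawa matrix is diagonal up to a (23) and a (32) entry of order $\lambda^7$, where $\lambda\approx0.225$. Down-type quarks and charged leptons get their masses from the operators~\cite{HKL1,DKL1}
\begin{equation}\label{ops}
FT_3\Phi_3^dH_{\bar5}\,,\qquad
(F\tilde\Phi^d_3)_{\bf1}(T\Phi^d_2)_{\bf1}H_{\overline{45}}\,,\qquad
(F\Phi^d_2\Phi^d_2)_{\bf3}(T\tilde\Phi^d_3)_{\bf3}H_{\bar5}\,.
\end{equation}
In units of the messenger scale, the flavon Vacuum Expectation Values (VEVs) are $\Phi_3^d\sim\lambda^2(0,1,0)$, $\tilde\Phi_3^d\sim\lambda^3(0,-1,1)$ and $\Phi_2^d\sim\lambda(1,0)$.

We label rows by $\bf10$-plets and columns by $\overline{\bf5}$-plets, for quarks and leptons alike. Then
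\begin{equation}\label{M}
M_d=\begin{pmatrix}0&x&-x\\-x&y&-y+x\\0&0&b\end{pmatrix},\qquad
M_e=M_d\big|_{y\to-3y}\,,\qquad b:y:|x|\sim\lambda^2:\lambda^4:\lambda^5 .
\end{equation}
Rephasing $T_3$ and $T$ makes $b$ and $y$ positive and leaves $x=|x|e^{i\theta^d_2}$. We write each mass matrix through its singular vectors,
\begin{equation}\label{svd}
M=\sum_i m_i\,p_i\,q_i^\dagger\,,\qquad p_i^\dagger M=m_i\,q_i^\dagger\,.
\end{equation}
If $p_t$ is the corresponding vector for the top quark, then $|V_{ti}|=|p_t^\dagger p_i|$.

Let $e_3=(0,0,1)^T$. Both matrices in Eq.~\eqref{M} satisfy
\begin{equation}\label{rule}
M\,n\;\propto\;e_3\,,\qquad n=\tfrac1{\sqrt3}(1,1,1)^T .
\end{equation}
This is hard to see in~\cite{DKL2}, where the fields are rephased and only the leading term of each entry is displayed.

Eq.~\eqref{rule} is a selection rule. Consider any operator made of $F$, $T$, one factor of $\tilde\Phi^d_3=(\phi_1,\phi_2,\phi_3)$, and any number of $S_4$ singlets and doublets. Products of singlets and doublets contain no triplet. Hence $F\tilde\Phi^d_3$ must be contracted to a singlet or a doublet, whose three components are $\varphi F$, $\varphi'F$ and $\varphi''F$ with~\cite{HKL1}
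\begin{equation}\label{rows}
\varphi=(\phi_1,\phi_3,\phi_2),\qquad
\varphi'=(\phi_2,\phi_1,\phi_3),\qquad
\varphi''=(\phi_3,\phi_2,\phi_1).
\end{equation}
The first two rows of $M$ are combinations of these vectors. The entries of each vector add up to
\begin{equation}
\sigma=\phi_1+\phi_2+\phi_3\,,
\end{equation}
which vanishes for the alignment $(0,-1,1)$. So Eq.~\eqref{rule} holds for arbitrary complex coefficients, arbitrary contractions, arbitrary doublet VEVs and an arbitrary third row.

\subsection{Soft SUSY breaking sector}\label{soft}

The trilinear terms come from the same operators, so they also obey Eq.~\eqref{rule}. We denote the leptonic trilinear matrix, multiplied by the Higgs VEV, by $X$. Then
\begin{equation}\label{Xn}
Xn=A_b\,M_e\,n\,,
\end{equation}
and $A_b$ is real if the trilinear and Yukawa phases are aligned.

The soft mass matrix of the $\bf10$-plets splits the third generation from the first two at order one. For the right-handed sleptons,
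\begin{equation}\label{mT}
m_T^2\approx\mathrm{diag}(r_1,r_1,r_3).
\end{equation}
The relative corrections are of order $\lambda^2$ on the diagonal, and of order $\lambda^4$, $\lambda^5$ and $\lambda^6$ in the (12), (23) and (13) entries~\cite{DKL1}.

For the $\overline{\bf5}$-plets all off-diagonal entries equal $m_0^2\tilde R_{12}\lambda^4$, where $m_0$ is the scalar mass scale and $\tilde R_{12}$ is real and of order one. The matrix used in~\cite{DKL2} is therefore $m_0^2[1+\tilde R_{12}\lambda^4(3nn^\dagger-1)]$.

The neutrino sector is trimaximal~\cite{HKL2}: among its mass eigenvectors $n_k$, the second is $n_2=n$. The Dirac Yukawa matrix is $y_D$ times a permutation matrix. Each $n_k$ thus couples to a single right-handed neutrino, whose mass is proportional to $1/m_{\nu_k}$. Integrating these out at their own masses, as in~\cite{seesawlog}, gives for the left-handed sleptons, at leading logarithmic order,
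\begin{equation}\label{mF}
m_F^2=\sum_kl_k\,n_kn_k^\dagger\,,\qquad
\frac{l_k-l_1}{m_0^2}=3\,\delta_{k2}\,\tilde R_{12}\lambda^4-\frac{R_l}{8\pi^2}\ln\frac{m_{\nu_k}}{m_{\nu_1}}\,.
\end{equation}
Here $R_l$ is the seesaw coefficient of~\cite{DKL2}, which equals $3y_D^2$ for universal scalar masses and no trilinear terms. The logarithm is absent in~\cite{DKL2}, where a single seesaw scale was used. The lepton mixing matrix is $U_{\alpha k}=q_\alpha^\dagger n_k$.

\section{Sum rules}\label{rules}

\subsection{Down-type quark sector}

Suppose that $M_d\,n'=C\,p_t$ for a unit vector $n'$ and a number $C$. Multiplying by $p_i^\dagger$ and using Eq.~\eqref{svd} gives
\begin{equation}
|q_i^\dagger n'|=|C|\,\frac{|V_{ti}|}{m_i}\,.
\end{equation}
The squares of the left-hand sides add up to one. With $\cos\vartheta=|q_b^\dagger n'|$ we obtain the identity
\begin{equation}\label{identity}
\mathcal R\equiv\frac{m_b^2}{m_d^2}\left|\frac{V_{td}}{V_{tb}}\right|^2
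+\frac{m_b^2}{m_s^2}\left|\frac{V_{ts}}{V_{tb}}\right|^2=\tan^2\vartheta\,.
\end{equation}
In the model $n'=n$ and $p_t=e_3$. The (13) and (23) entries of $M_d^\dagger M_d$ are at most of order $\lambda^4b^2$, so that $q_b=e_3+\mathcal O(\lambda^4)$. Hence $\cos^2\vartheta=1/3+\mathcal O(\lambda^4)$, and
\begin{equation}\label{sumrule}
\boxed{\;\mathcal R=2+\mathcal O(\lambda^4)\;}
\end{equation}

For the contractions in Eq.~\eqref{ops} the two terms are equal at LO, so $|V_{td}|\approx m_d/m_b$ and $|V_{ts}|\approx m_s/m_b$. This can be checked against Appendix~A of~\cite{DKL2}. The insertions $(\delta^d_{LL})_{13}$ and $(\delta^d_{LL})_{23}$, which should be proportional to $V_{td}$ and $V_{ts}$, are found there to be proportional to $|x|^2/(yb)$ and $y/b$.

One might hope to escape by changing the triplet alignments. A second relation rules this out. Keep the contractions of Eq.~\eqref{ops} and the doublet alignments, but let both triplet VEVs be arbitrary. By Eqs.~(2.3) and~(2.4) of~\cite{HKL1}, the first two rows of $M_d$ are
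\begin{equation}
a_1=x\,\varphi\,,\qquad a_2=y\,\varphi+x\,\varphi' ,
\end{equation}
up to a common normalisation. Since $\varphi'$ is a permutation of $\varphi$, the area spanned by the rows obeys
\begin{equation}\label{area}
\|a_1\wedge a_2\|=|x|^2\,\|\varphi\wedge\varphi'\|\le|x|^2\|\varphi\|^2=\|a_1\|^2 .
\end{equation}
Both sides are observables. With $H=M_dM_d^\dagger$ in the up-type mass basis, we have $\|a_1\|^2=H_{11}$ and $\|a_1\wedge a_2\|^2=\det H\,(H^{-1})_{33}\ge m_s^2m_b^2|V_{td}|^2$. Therefore
\begin{equation}\label{second}
m_sm_b|V_{td}|\;\le\;m_d^2|V_{ud}|^2+m_s^2|V_{us}|^2+m_b^2|V_{ub}|^2 .
\end{equation}

\subsection{Subleading corrections}\label{corr}

To control all corrections together, take the physical low energy mass matrix in the up-type mass basis and define $\epsilon_i$ by
\begin{equation}
\sqrt3\,M_d\,n=m_b\,(\epsilon_1,\;\epsilon_2,\;1+\epsilon_3)^T .
\end{equation}
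The third row gives $\epsilon_3=\mathcal O(\lambda^4)$. Since $|p_d^\dagger M_d\,n|\le m_d$, the triangle inequality gives, without approximation,
\begin{equation}\label{robust}
|V_{td}|\,|1+\epsilon_3|\;\le\;\sqrt3\,\frac{m_d}{m_b}+\epsilon\,,\qquad
\epsilon\equiv|\epsilon_1|+|V_{cd}|\,|\epsilon_2|\,.
\end{equation}
There are four sources of $\epsilon$.

\paragraph{Higher operators.} The operators up to order $\lambda^8$ are listed in Eq.~(4.7) of~\cite{DKL1}. Those containing $T_3$ affect only the third row. Of the two subleading operators containing $T$, one is covered by the selection rule. The other, $FT(\Phi_2^d)^2(\Phi_3^d)^3H_{\overline{45}}$, is of order $\lambda^8$ and gives $\epsilon_{1,2}=\mathcal O(\lambda^6)$. The off-diagonal up-type entry gives $\epsilon_2=\mathcal O(\lambda^7)$.

\paragraph{Shifts of the VEVs.} By the selection rule only $\sigma$ matters. The shift of $\tilde\Phi_3^d$ at order $\lambda^4$ is parallel to its VEV, and a misalignment first occurs at order $\lambda^5$~\cite{HKL1,HKL2}. This is a relative correction of order $\lambda^2$, so $\epsilon_1=\mathcal O(\lambda^5)$ and $\epsilon_2=\mathcal O(\lambda^4)$. Eq.~\eqref{second} is not affected by this shift at all.

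\paragraph{Canonical normalisation and running.} The superpotential is not renormalised. Both effects therefore act, to all orders, as
\begin{equation}
M_d\to Z_QM_dZ_D\,,\qquad M_u\to Z_QM_uZ_U\,,
\end{equation}
with the same matrix $Z_Q$. The new $M_d$ maps $n'\propto Z_D^{-1}n$ to $Z_Qe_3$. This is the new top direction, up to $m_c/m_t$ times off-diagonal entries of the $Z$ matrices. Hence Eq.~\eqref{identity} survives, and the large effect of the top Yukawa coupling drops out.

Only $\vartheta$ can change. The K\"ahler corrections to $Z_D$ are of order $\lambda^4$~\cite{DKL1}. The bottom Yukawa coupling, whose square is also of order $\lambda^4$, multiplies the third column by some $\zeta<1$. This gives $\mathcal R=2\zeta^2$, which is smaller than 2. Standard Model (SM) running below the SUSY scale has the same flavour structure.

\paragraph{Thresholds.} At the SUSY scale, $M_d$ receives terms in which $M_d$ or the trilinear matrix is multiplied from the right by a function of the right-handed squark mass matrix. From the left it is multiplied by a function of the left-handed squark mass matrix and the up-type couplings. The vector $n$ is an eigenvector of the right factor up to order $\lambda^4$. The vector $e_3$ is an eigenvector of the left factor up to order $\lambda^6$ in the first and $\lambda^5$ in the second component. Thus $\epsilon_1=\mathcal O(\lambda^6)$ and $\epsilon_2=\mathcal O(\lambda^5)$, even if $\tan\beta$ were to compensate the loop factor.

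\medskip
Altogether the model predicts
\begin{equation}\label{epsmodel}
\epsilon=\mathcal O(\lambda^5).
\end{equation}

\subsection{Charged lepton sector}\label{lep}

We define the dipole matrix by
$\mathcal L=\frac e2\,\D_{\alpha\beta}\,\bar\ell_{R\alpha}\sigma^{\mu\nu}\ell_{L\beta}F_{\mu\nu}+\text{h.c.}$, so that
\begin{equation}\label{obs}
|d_e/e|=|\im\,\D_{ee}|\,,\qquad
BR(\mu\to e\gamma)=\frac{48\pi^3\alpha}{G_F^2m_\mu^2}\left(|\D_{\mu e}|^2+|\D_{e\mu}|^2\right).
\end{equation}
As in~\cite{DKL2}, the higgsino mass $\mu$ and the gaugino masses $M_{1,2}$ are real, and $t_\beta=\tan\beta$.

We work at one loop, and at first order in the electroweak VEVs and in the chirality flip. Each diagram then contains one factor of $M_e$ or $X$. Decomposing the slepton propagators into eigenstates sums all $LL$ and $RR$ insertions, cf.~\cite{FET}. With $m_T^2=\sum_jr_jP_j$, where the $P_j$ are projectors, we have $\D_{\alpha\beta}=p_\alpha^\dagger\D\,q_\beta$ and
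\begin{equation}\label{D}
\D=\sum_{j,k}P_j\Big[G(r_j,l_k)\,M_e-I(r_j,l_k)\,X\Big]n_kn_k^\dagger\,.
\end{equation}
Only the pure bino diagram contains sleptons of both chiralities. Hence
\begin{equation}\label{G}
G(r,l)=\mu\,t_\beta\,I(r,l)+g_L(l)+g_R(r).
\end{equation}
All these functions are real, see Appendix~\ref{loops}.

Consider the term $k=2$. By Eqs.~\eqref{rule} and~\eqref{Xn}, both $M_en$ and $Xn$ point along $e_3$. If $e_3$ is an eigenvector of $m_T^2$, only $j=3$ contributes. The entire dependence of the dipole matrix on $l_2$ is then
\begin{equation}\label{protect}
\D_{\alpha\beta}\big|_{k=2}=\big[G(r_3,l_2)-A_b\,I(r_3,l_2)\big]\,m_\alpha\,U_{\alpha2}U^*_{\beta2}\,.
\end{equation}
For real $A_b$ the diagonal entries are real. \emph{With aligned phases, no lepton EDM depends on $l_2$, through which $\tilde R_{12}$ violates flavour.} This holds to all orders in the mass insertions, for an arbitrary upper $2\times2$ block of $m_T^2$ and arbitrary sizes of the trilinear coefficients. The cancellation between $(\delta^e_{LL})_{12}(\delta^e_{LR})_{21}$ and $(\delta^e_{LL})_{13}(\delta^e_{LR})_{31}$ found in~\cite{DKL2} is the lowest order case.

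We also need a formula which does not assume the selection rule. Let $M_e$ be arbitrary, let the soft masses be those of Eqs.~\eqref{mT} and~\eqref{mF}, and let $X=AM_e$ with real $A$, possibly zero. Put $h=G-AI$. Using $\sum_kn_kn_k^\dagger=1$, Eq.~\eqref{D} becomes
\begin{equation}\label{split}
\D=M_e\,h(r_1,m_F^2)+\big[h(r_3,l_1)-h(r_1,l_1)\big]e_3e_3^\dagger M_e
+\sum_{k=2,3}\Gamma_k\,e_3e_3^\dagger M_e\,n_kn_k^\dagger\,,
\end{equation}
where $\Gamma_k=h(r_3,l_k)-h(r_1,l_k)-h(r_3,l_1)+h(r_1,l_1)$.

The first two terms are products of $M_e$ and a Hermitian matrix. By Eq.~\eqref{svd} their diagonal entries in the mass basis are real. We are left with
\begin{equation}\label{master}
\im\,\D_{ee}=\Gamma_2\J_2+\Gamma_3\J_3\,,\qquad
\J_k=\im\big[(p_e^\dagger e_3)(e_3^\dagger M_e\,n_k)\,U^*_{ek}\big].
\end{equation}
The functions $g_L$ and $g_R$ cancel in $\Gamma_k$. Writing $D_M(s)=zM^2+(1-z)s$, Eq.~\eqref{I} gives
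\begin{equation}\label{Gamma}
\Gamma_k=\frac{\alpha_Y}{4\pi}M_1(\mu t_\beta-A)(r_3-r_1)(l_k-l_1)
\int_0^1\!\frac{z(1-z)^4\,dz}{D_{M_1}(r_1)D_{M_1}(r_3)D_{M_1}(l_1)D_{M_1}(l_k)}\,.
\end{equation}
The integral is positive for every spectrum.

If the selection rule holds, $e_3e_3^\dagger=M_enn^\dagger M_e^\dagger/\|M_en\|^2$, and so
\begin{equation}
\J_k=\frac{m_e}{\|M_en\|^2}\sum_\alpha m_\alpha^2\,\im\big[U_{e2}U^*_{\alpha2}U_{\alpha k}U^*_{ek}\big].
\end{equation}
In terms of the Jarlskog invariant $J^\ell$ of neutrino oscillations,
\begin{equation}\label{Jarl}
\J_2=0\,,\qquad
|\J_3|=\frac{m_e\,(m_\tau^2-m_\mu^2)\,|J^\ell|}{\sum_\alpha m_\alpha^2|U_{\alpha2}|^2}\approx3\,m_e|J^\ell|\,.
\end{equation}
The only surviving term comes from the seesaw logarithm in Eq.~\eqref{mF}. It is proportional to $m_e$, although the loop contains a stau. As $|J^\ell|\le0.035$, its flavour factor is below $0.11\,m_e$.

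\section{Phenomenological implications}\label{pheno}

\subsection{Quark mixing and $B_d-\bar B_d$ mixing}

To avoid SUSY loop effects we use only tree-level CKM input. From~\cite{PDG} we take
\begin{gather}
|V_{us}|=0.2243,\qquad |V_{cb}|=(41.1\pm1.2)\times10^{-3},\qquad
|V_{ub}|=(3.82\pm0.20)\times10^{-3},\nonumber\\
\gamma=(65.7\pm3.0)^\circ,\qquad m_b/m_s\approx53.9,\qquad m_s/m_d\approx19.9\pm0.3 .
\end{gather}
Unitarity gives
\begin{equation}
|V_{td}|=\Big||V_{us}V_{cb}|-|V_{ub}V_{cs}|e^{i\gamma}\Big|=(8.4\pm0.3)\times10^{-3},\qquad |V_{ts}|\approx0.040 .
\end{equation}
Therefore
\begin{equation}\label{Rexp}
\mathcal R^{\rm(exp)}\approx9.0^2+2.2^2=86\pm7\,,
\end{equation}
against the prediction $\mathcal R=2$.

In Eq.~\eqref{robust} we have $\sqrt3\,m_d/m_b=1.6\times10^{-3}$, so the data require
\begin{equation}\label{epsdata}
\epsilon\ge(6.8\pm0.3)\times10^{-3}\approx12\,\lambda^5 .
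\end{equation}
This is an order of magnitude above Eq.~\eqref{epsmodel}. It exceeds even the LO entry $|x|/b\approx\sqrt{m_dm_s}/m_b=4.1\times10^{-3}$, so it cannot be regarded as a correction.

The largest contribution to $\epsilon$ came from the triplet shift, and Eq.~\eqref{second} shows that enlarging this shift does not help. In units of $m_b^2$, its left-hand side is $1.56\times10^{-4}$ and its right-hand side is $3.3\times10^{-5}$. Suppose other terms change each of the first two rows by a vector of length at most $\Delta$. In terms of the measured rows, Eq.~\eqref{area} then demands
\begin{equation}
\|a_1\wedge a_2\|-\Delta\big(\|a_1\|+\|a_2\|\big)-\Delta^2\le\big(\|a_1\|+\Delta\big)^2 .
\end{equation}
With $\|a_1\|=5.7\times10^{-3}\,m_b$ and $\|a_2\|=4.5\times10^{-2}\,m_b$, this gives $\Delta\ge1.8\times10^{-3}\,m_b\approx14\,\lambda^6m_b$. The subleading operators supply only $\mathcal O(\lambda^6)\,m_b$.

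As long as its expansion in $\lambda$ is meaningful, the published model is thus excluded. The superpartner masses have not entered the argument.

The same conflict appears in $B_d$ mixing. Eq.~\eqref{sumrule} gives $|V_{td}|\le\sqrt2\,m_d/m_b=1.3\times10^{-3}$, so the $W$ box supplies at most about $2.5\%$ of the observed $\Delta M_{B_d}$. The SUSY contributions found in~\cite{DKL2} are far too small to make up the rest. $B$ physics appeared SM-like there because the SM amplitude was evaluated with the measured CKM elements instead of the predicted ones.

The fit in~\cite{MCMC} does not contradict this. In Eq.~(2.19) of that paper, as printed, the (13) entry of the down-type Yukawa matrix has the phase $2\theta_2^d+3\theta_3^d$, where $\theta_3^d$ is the phase of $\Phi^d_3$. In the same basis the operators give $3\theta_2^d+2\theta_3^d$~\cite{DKL1,DKL2}. Unless $\theta_2^d=\theta_3^d$, this change undoes the LO cancellation in the minor $M_{12}M_{23}-M_{13}M_{22}$ which determines $V_{td}$. That matrix does not obey the selection rule.

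\subsection{Restoring the CKM matrix}\label{repair}

Any realistic version of the model must satisfy Eq.~\eqref{epsdata}. A term of this size in the first two columns of $M_d$ would be comparable to the entries which give the Gatto-Sartori-Tonin and Georgi-Jarlskog relations~\cite{GSTGJ}. To keep these relations we place it in the third column.

This is done by a single operator $(F\Phi_3^d)_{\bf1}(T\chi)_{\bf1}H$, where $\chi$ is an $S_4$ doublet. Writing its effect as a vector $\chi=(\chi_1,\chi_2,0)^T$,
\begin{equation}\label{chi}
M_d\to M_d+b\,\chi\,e_3^T\,,\qquad M_e\to M_e+c\,b\,\chi\,e_3^T\,.
\end{equation}
Here $c=1$ for $H=H_{\bar5}$ and $c=-3$ for $H=H_{\overline{45}}$. The fermion masses and the lepton mixing are unchanged at LO. We use Eq.~\eqref{chi} as a parametrisation and keep the up-type Yukawa matrix and the soft masses as before. We do not construct the vacuum alignment of $\chi$, or the messengers which would select this operator.

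Write the third column of $M_d$ as $(-\kappa\xi x,\,-\kappa y,\,b)^T$, that is,
\begin{equation}\label{chis}
b\chi_1=x(1-\kappa\xi),\qquad b\chi_2=y(1-\kappa)-x\,.
\end{equation}
At LO, $|V_{us}|=|x|/y$, $|V_{cb}|=|\kappa|y/b$, $|V_{ub}|=|\kappa\xi x|/b$ and $|V_{td}|=|\kappa x(1-\xi)|/b$. The original model has $\kappa=\xi=1$ at this order. The data instead require
\begin{equation}\label{kappa}
|\kappa|=|V_{cb}|\frac{m_b}{m_s}\approx2.2\,,\qquad \xi\approx0.40\,e^{\pm i\gamma}.
\end{equation}
The CKM matrix is now reproduced, and only $\arg\kappa$ remains free. The sign in $\xi$ depends on conventions and will not matter. Both $|\kappa|$ and $\xi$ are unchanged when the third row is rescaled, so running does not affect them at LO.

\subsection{Electron EDM}

Eq.~\eqref{chi} replaces the selection rule by $\sqrt3\,M_en=b\,(e_3+c\chi)$. Multiplying by $p_\alpha^\dagger$ gives
\begin{equation}\label{pe3}
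b\,p_\alpha^\dagger e_3=\sqrt3\,m_\alpha U_{\alpha2}-c\,b\,p_\alpha^\dagger\chi\,.
\end{equation}
We insert this in Eq.~\eqref{master}, together with $e_3^\dagger M_en=b/\sqrt3$. The first term gives a real number, and we find exactly
\begin{equation}
\J_2=-\frac c{\sqrt3}\,\im\big[b\,(p_e^\dagger\chi)\,U^*_{e2}\big].
\end{equation}
This part of the EDM is therefore proportional to the term which repairs the CKM matrix.

From the upper block of $M_e$, at LO,
\begin{equation}
q_e\approx\Big(1,\,-\frac x{3y},\,0\Big)^T,\qquad
p_e^\dagger\approx-e^{-2i\theta_2^d}\Big(1,\,\frac x{3y},\,\mathcal O(\lambda^3)\Big),\qquad
|x|\approx\sqrt{m_em_\mu}\,.
\end{equation}
The phase of $p_e$ is fixed by $p_e^\dagger M_eq_e>0$. Using Eq.~\eqref{chis} and $U_{e2}\approx1/\sqrt3$, we obtain
\begin{equation}\label{f}
\J_2=\frac c3\,\sqrt{m_em_\mu}\,\big[f+\mathcal O(\lambda)\big],\qquad
f=\im\Big\{e^{-i\theta^d_2}\Big[\tfrac43-\kappa\big(\xi+\tfrac13\big)\Big]\Big\}.
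\end{equation}
As a check, $f$ vanishes for $\kappa=\xi=1$.

With Eq.~\eqref{kappa}, $f$ is a constant plus a sinusoid in $\arg\kappa$ of amplitude $|\kappa(\xi+\frac13)|\approx1.4$. A sine spends at most half of its period in any interval of unit length. Hence $|f|\gtrsim0.7$ for at least half of the values of $\arg\kappa$, whatever $\theta_2^d$ is. Numerically $\J_2\approx4.8\,cf\,m_e$. For $|cf|=1$ this is more than 40 times the largest flavour factor allowed by Eq.~\eqref{Jarl}.

Let $\tilde m$ be the average slepton mass, and define
\begin{equation}
\delta_T=\frac{r_3-r_1}{\tilde m^2}=\mathcal O(1),\qquad
\delta_F=\frac{l_2-l_1}{3\tilde m^2}\,,
\end{equation}
where the GUT scale part of $\delta_F$ is of order $\lambda^4$. To first order in these splittings, and for $A=0$, the contribution $\Gamma_2\J_2$ is
\begin{equation}\label{defull}
\boxed{\;|d_e/e|\approx\frac{\alpha_Y}{4\pi}\,\frac{|M_1\mu|\,t_\beta}{\tilde m^4}\;
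N\!\left(\frac{M_1^2}{\tilde m^2}\right)\sqrt{m_em_\mu}\;\,|c\,f\,\delta_T\,\delta_F|\;}
\end{equation}
with $N$ given in Eq.~\eqref{N}. For large splittings one uses Eq.~\eqref{Gamma} instead.

For equal scalar and gaugino masses at the GUT scale, $M_1^2/\tilde m^2\approx0.14$~\cite{DKL2} and $N\approx0.18$. With $\alpha_Y\approx0.0102$,
\begin{equation}\label{denum}
|d_e/e|\approx2.0\times10^{-28}\,\text{cm}\times
\Big(\frac{1\,\text{TeV}}{\tilde m}\Big)^2\,\frac{|\mu|}{\tilde m}\,\frac{t_\beta}{10}\,
\Big|c\,f\,\delta_T\,\frac{\delta_F}{\lambda^4}\Big|\,.
\end{equation}
When the last three factors equal one, the limit $|d_e/e|<4.1\times10^{-30}$~cm~\cite{JILA} is saturated at $\tilde m\approx7$~TeV. The older limit used in~\cite{DKL2} would give $1.5$~TeV. With the Yukawa matrices of~\cite{DKL2}, this contribution is zero and gives no constraint at any mass.

Eq.~\eqref{denum} gives the reach of the experiment, and is not a strict lower bound on $\tilde m$. The factor $f$ can vanish for special phases. The seesaw term $\Gamma_3\J_3$, or non-universal trilinear terms, could cancel $\Gamma_2\J_2$ by accident. Also, if $\chi$ moves the third eigenvector of $m_T^2$ to $e_3+c'\chi$ with real $c'$, Eq.~\eqref{pe3} shows that $c$ is replaced by $c-c'$. In each case a small EDM needs a relation between independent parameters, whereas the cancellation in Eq.~\eqref{protect} was automatic.

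\subsection{$BR(\mu\to e\gamma)$}

The splitting $l_2-l_1$ also drives the $LL$ amplitude which dominates $\mu\to e\gamma$ in~\cite{DKL2}. Let $g=h(r_1,l_2)-h(r_1,l_1)$. We use Eqs.~\eqref{split} and~\eqref{pe3} with $q_\mu\approx-p_\mu\approx(0,1,0)^T$ and $m_\mu\approx3y$. The part of the amplitude due to this splitting is then
\begin{equation}\label{Dmue}
\D_{\mu e}\approx\frac{m_\mu}3\Big\{g+\Gamma_2\Big[1+\frac c3(1-\kappa)\Big]\Big\}.
\end{equation}
For $\chi=0$ the curly bracket equals $h(r_3,l_2)-h(r_3,l_1)$, in agreement with Eq.~\eqref{protect}. Even in the original model, this amplitude thus depends on the right-handed stau mass in place of the smuon mass. The difference is the term $(\delta^e_{LL})_{13}(\delta^e_{LR})_{33}(\delta^e_{RR})_{32}$, which is of the same order in $\lambda$ as $(\delta^e_{LL})_{12}(\delta^e_{LR})_{22}$ and was not included in~\cite{DKL2}.

To first order in $\delta_T$, Eqs.~\eqref{f} and~\eqref{Dmue} give
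\begin{equation}\label{ratio}
\frac{|d_e/e|}{|\D_{\mu e}|}\approx\sqrt{\frac{m_e}{m_\mu}}\;\Big|c\,f\,\frac{\Gamma_2}{g}\Big|\,.
\end{equation}
The coefficient $\tilde R_{12}$, the overall SUSY scale and, at large $t_\beta$, also $t_\beta$ cancel in this ratio. For equal slepton, gaugino and higgsino masses, Eq.~\eqref{equal} gives $|\Gamma_2/g|\approx0.11\,|\delta_T|$, and the ratio is $7.6\times10^{-3}\,|cf\delta_T|$. Barring the cancellations mentioned above, the EDM limit then restricts this contribution to
\begin{equation}\label{BRlim}
BR(\mu\to e\gamma)\big|_{LL}\lesssim\frac{5\times10^{-15}}{|c\,f\,\delta_T|^2}\,.
\end{equation}
For $|cf\delta_T|\gtrsim0.2$ this is stronger than the direct MEG~II limit of $1.5\times10^{-13}$~\cite{MEG}. A signal at MEG~II would then point to another source, such as non-universal trilinear terms.

\section{Conclusions}\label{concl}

The down-type and charged lepton Yukawa matrices of the $SU(5)\times S_4\times U(1)$ model map the trimaximal vector $(1,1,1)$ onto the third $\bf10$-plet. This follows from group theory and the alignment of a single flavon. Table~\ref{tab} lists the consequences.

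\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}\hline
 & Scan of~\cite{DKL2} & Published Yukawas & CKM restored\\\hline
$\mathcal R$ (data: $86\pm7$) & not examined & $2$ & reproduced\\\hline
$W$ box in $\Delta M_{B_d}$ & SM value assumed & $\lesssim2.5\%$ of data & SM value\\\hline
Flavour factor of $d_e$ & cancels at low orders & $3m_e|J^\ell|<0.11\,m_e$ & $4.8\,|cf|\,m_e$\\\hline
\end{tabular}
\caption{The results of~\cite{DKL2} compared with ours (last two columns). The last row refers to aligned trilinear terms. The entries for the published Yukawas omit the corrections of Section~\ref{corr}.}\label{tab}
\end{table}

In the quark sector the rule forces $|V_{td}|$ to be of order $m_d/m_b$, which tree-level data exclude. The verdict on the published model therefore does not have to wait for $\mu\to e\gamma$ or EDM experiments, and heavier superpartners do not change it.

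In the lepton sector the same rule suppresses the electron EDM when the trilinear terms are aligned. Restoring the CKM matrix as in Eq.~\eqref{chi} lifts this suppression by a calculable amount. The expectation of a large electron EDM in~\cite{DKL2} then holds in a stronger form: it follows from the Yukawa phases and the scalar masses alone, and typically probes sleptons of several TeV. Building a flavon and messenger sector which produces Eq.~\eqref{chi} remains open.

\appendix
\section{Loop functions}\label{loops}

The functions in Eq.~\eqref{G} are the standard ones of the one-loop SUSY dipole~\cite{Moroi,MS}, written as Feynman parameter integrals. With $D_M(s)=zM^2+(1-z)s$ and $\alpha_Y=\alpha/\cos^2\theta_W$,
\begin{align}
I(r,l)&=\frac{\alpha_Y}{4\pi}M_1\int_0^1\frac{z(1-z)^2\,dz}{D_{M_1}(r)D_{M_1}(l)}\,,\label{I}\\
g_L(l)&=\frac{\mu t_\beta}{8\pi}\int_0^1\frac{z^2\,dz}{D_\mu(l)}
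\left[\frac{\alpha_2M_2(3z-1)}{D_{M_2}(l)}+\frac{\alpha_YM_1(1-z)}{D_{M_1}(l)}\right],\\
g_R(r)&=-\frac{\alpha_Y}{4\pi}M_1\mu t_\beta\int_0^1\frac{z^2(1-z)\,dz}{D_{M_1}(r)D_\mu(r)}\,.
\end{align}
In $g_{L,R}$ we show only the terms enhanced by $t_\beta$. The others are also real and depend on a single slepton mass, so they do not affect Eqs.~\eqref{protect}--\eqref{Jarl}.

Eq.~\eqref{Gamma} follows by applying
\begin{equation}
\frac1{D_M(s')}-\frac1{D_M(s)}=-\frac{(1-z)(s'-s)}{D_M(s')D_M(s)}
\end{equation}
to both arguments of $I$. For equal slepton masses its integral is $N(M_1^2/\tilde m^2)/\tilde m^8$, where
\begin{equation}\label{N}
N(w)=\int_0^1\frac{z(1-z)^4\,dz}{(1-z+wz)^4}
=\frac{3+44w-36w^2-12w^3+w^4+12w(2+3w)\ln w}{6(w-1)^6}\,.
\end{equation}

If all masses equal $\tilde m$, every $D_M$ equals $\tilde m^2$. The required integrals over $[0,1]$ are $\int z(1-z)^4=\int z^2(1-z)^2=\frac1{30}$, $\int z(1-z)^3=\frac1{20}$ and $\int z^2(1-z)(3z-1)=\frac1{15}$. For $A=0$ they give
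\begin{equation}\label{equal}
\Gamma_2=\frac{\alpha_Y}{120\pi}\,\frac{t_\beta\,(l_2-l_1)}{\tilde m^4}\,\delta_T\,,\qquad
g=-\frac{4\alpha_2+5\alpha_Y}{240\pi}\,\frac{t_\beta\,(l_2-l_1)}{\tilde m^4}\,.
\end{equation}
The coefficient of $\Gamma_2$ and the wino part of $g$ agree with Eqs.~(36) and~(3) of~\cite{HNPS}.

\end{document}
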